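\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathbf r}
\newcommand{\st}{\mathrm{st}}

\begin{document}
\title[Symmetric ideals and the standard polynomial]
{Symmetric ideals in group rings and the standard polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhailov, Passi and Wu used homotopy theory to describe certain symmetric
products of ideals in group rings and the subgroups which they determine.
We give short algebraic proofs of these descriptions. For a free group,
an induction on the rank and a homomorphism to an exterior algebra replace
the theorems of Milnor, James and Serre.
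\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove the two main theorems of Mikhailov, Passi and Wu
\cite{MPW} by direct computation in group rings.

A two-sided ideal $I$ of the integral group ring of a group $F$ gives rise
to the normal subgroup $D(F;I)=F\cap(1+I)$. For ideals $I_1,\dots,I_m$ and
normal subgroups $R_1,\dots,R_m$, write
\begin{gather*}
(I_1\dots I_m)_S=\sum_{\sigma\in\Sigma_m}I_{\sigma(1)}\cdots I_{\sigma(m)},
\qquad
Q(I_1,\dots,I_m)=\frac{I_1\cap\dots\cap I_m}{(I_1\dots I_m)_S},\\
[R_1,\dots,R_m]_S=\prod_{\sigma\in\Sigma_m}
[\dots[R_{\sigma(1)},R_{\sigma(2)}],\dots,R_{\sigma(m)}].
\end{gather*}
Take $F$ to be free on $x_1,\dots,x_n$. Let $R_1,\dots,R_{n+1}$ be the
normal closures of $x_1,\dots,x_n$ and $x_1\cdots x_n$ respectively, and put
$\br_i=(R_i-1)\Z[F]$. The first theorem of \cite{MPW} asserts that, for
$n\geq3$,
\begin{equation}\label{main}
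Q(\br_1,\dots,\br_{n+1})\cong\Z,\qquad
D(F;(\br_1\dots\br_{n+1})_S)=R_1\cap\dots\cap R_{n+1}.
\end{equation}
The second computes the analogous quotient $Q$ for a free product of copies
of any group. Bartholdi and Mikhailov \cite{BM} later used \eqref{main} to
construct $p$-torsion in dimension quotients for every prime $p$.

The proof of \eqref{main} in \cite{MPW} uses Milnor's model of $\Omega S^2$
\cite{Milnor} to interpret $w\mapsto w-1$ as the Hurewicz map
$\pi_n(\Omega S^2)\to H_n(\Omega S^2)$. The target is infinite cyclic by
James's splitting \cite{James}, and the source is finite by Serre's theorem
\cite{Serre}. The account in \cite[\S3.1]{BM} takes the same route, and we
know of no other; see \cite{Mik} for a survey. The proof of the second
theorem rests on Carlsson's model of a loop space \cite{Car}.

Our argument exhibits a generator of $Q$, namely the standard polynomial
\[
\st_n=\sum_{\sigma\in\Sigma_n}\operatorname{sgn}(\sigma)\,
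e_{\sigma(1)}\cdots e_{\sigma(n)},
\qquad e_i=(x_i-1)x_{i+1}\cdots x_n.
\]
That it generates follows by induction on $n$, on expanding an element in
the basis $e_1,\dots,e_n$ of the augmentation ideal. We then send the $e_i$
to the generators of an exterior algebra. There $\st_n$ has a non-zero image
of degree $n$, whereas the image of a group element is trivial as soon as it
vanishes in degrees $1$ and $2$. This proves \eqref{main}, with no topology
and no simplicial objects. The same inductive step, applied to a free
resolution, computes $Q$ for an arbitrary group.

Two supplementary clauses in the theorems of \cite{MPW} restate known
results of topology: the non-vanishing of $\pi_{n+1}(S^2)$, written through
Wu's formula, and James's description of $H_*(\Omega\Sigma BG)$. We quote
these, as \cite{MPW} does, and claim no new proof of them. Neither is used in
computing $Q$ or $D$.

Section 2 contains three lemmas. The two theorems are proved in Section 3,
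where they keep their numbers from \cite{MPW}.

\section{Technical results}

Let $G$ be a group and $n\geq1$. Let $G^{*n}=G_1*\dots*G_n$ be the free
product of $n$ copies of $G$, and put $A_n=\Z[G^{*n}]$, $A_0=\Z$. For
$g\in G$, write $g_j$ for its copy in $G_j$, with the convention that
$g_0=g_{n+1}=1$ in $A_n$. For $0\leq i\leq n$, let $\br_i$ be the two-sided
ideal of $A_n$ generated by the elements
\[
e_i(g)=g_i-g_{i+1},\qquad g\in G.
\]
Note that $e_0(g)+\dots+e_n(g)=0$. We abbreviate
\[
Z_n=\br_0\cap\dots\cap\br_n,\qquad S_n=(\br_0\dots\br_n)_S .
\]
The ideal $\br_i$ is the kernel of the ring epimorphism
$\partial_i\colon A_n\to A_{n-1}$ given by
\begin{equation}\label{faces}
\partial_i g_j=\begin{cases}g_j,&j\leq i,\\ g_{j-1},&j>i;\end{cases}
\qquad\text{thus}\qquad
\partial_i e_j(g)=\begin{cases}e_j(g),&j<i,\\ 0,&j=i,\\
e_{j-1}(g),&j>i.\end{cases}
\end{equation}
In particular, for $n\geq2$,
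\begin{equation}\label{lift}
\partial_0\br_i=\br_{i-1}\quad(1\leq i\leq n),\qquad
\partial_0\bigl((\br_1\dots\br_n)_S\bigr)=S_{n-1}.
\end{equation}

We write $\Delta(H)$ for the augmentation ideal of $\Z[H]$. Our first lemma
is classical; for free groups it underlies Fox's calculus \cite{Fox}.

\begin{lemma}\label{fox}
Multiplication is an isomorphism of right $A_n$-modules
\[
\bigoplus_{j=1}^n\Delta(G_j)\otimes_{G_j}A_n\longrightarrow\Delta(G^{*n}).
\]
In particular, if $F$ is free on $t_1,\dots,t_n$, then $\Delta(F)$ is a free
right $\Z[F]$-module on $t_1-1,\dots,t_n-1$.
\end{lemma}

\begin{proof}
For a right $H$-module $M$, the module maps $f\colon\Delta(H)\to M$
correspond bijectively to the homomorphic sections $h\mapsto(h,f(h-1))$ of
$H\ltimes M\to H$. A section over a free product amounts to a section over
each factor. So the displayed map induces a bijection on
$\operatorname{Hom}_{A_n}(-,M)$ for every $M$.
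\end{proof}

The next lemma is a version of \cite[Lemma 2.2(ii)]{MPW} for arbitrary $G$.
The operator $1-\rho$ in its proof is borrowed from the usual normalization
of a simplicial abelian group.

\begin{lemma}\label{proper}
If $I$ is a non-empty proper subset of $\{0,\dots,n\}$, then the
intersection of the ideals $\br_i$, $i\in I$, is their symmetric product.
\end{lemma}

\begin{proof}
Call $e_i(g)$ a \emph{letter of type $i$}. Let $W_I$ be the additive span of
those products of letters in which every type $i\in I$ occurs. It lies in
the symmetric product, so it suffices to show that
$\bigcap_{i\in I}\br_i\subseteq W_I$. We use induction on $|I|$, starting
from $W_\emptyset=A_n$, which holds because $g_j=1+e_j(g)+\dots+e_n(g)$.

Choose $i\in I$ and $j\in\{0,\dots,n\}\setminus I$ with $|i-j|=1$. Define a
ring endomorphism $\rho$ of $A_n$ by $g_i\mapsto g_{i+1}$ if $j=i-1$, and by
$g_{i+1}\mapsto g_i$ if $j=i+1$, the other free factors being fixed. Then
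\[
\rho\, e_i(g)=0,\qquad \rho\, e_j(g)=e_j(g)+e_i(g),
\]
and $\rho$ fixes the letters of all other types. Let $u$ be a product of
letters. If type $i$ occurs in $u$, then $u-\rho u=u$. If not, then
$\rho u-u$ is the sum of the products obtained from $u$ by changing one or
more letters $e_j(g)$ to $e_i(g)$. Hence
$(1-\rho)W_{I\setminus\{i\}}\subseteq W_I$. An element $a$ of the
intersection lies in $W_{I\setminus\{i\}}$ by induction, and $\rho a=0$
because $a\in\br_i$. Therefore $a=(1-\rho)a\in W_I$.
\end{proof}

Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra over $\mathbb Q$
on $\xi_1,\dots,\xi_n$. It is familiar from the theory of polynomial
identities (see \cite{KR}) that $\Lambda$ satisfies $[[x,y],z]=0$ but not
the standard identity of degree $n$. We need a multiplicative form of the
first fact.

\begin{lemma}\label{grassmann}
Let $u$ belong to the group generated by the units $1+v$, $v\in\Lambda^1$.
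If the components of $u$ in $\Lambda^1$ and $\Lambda^2$ vanish, then $u=1$.
\end{lemma}

\begin{proof}
The elements of $\Lambda^2$ are central and nilpotent, and for
$v,v'\in\Lambda^1$
\[
(1+v)^{-1}=1-v,\qquad (1+v)(1+v')=(1+v+v')\exp(vv').
\]
Hence $u=(1+v)\exp(\omega)$ for some $v\in\Lambda^1$ and
$\omega\in\Lambda^2$. The two components in question are $v$ and $\omega$.
\end{proof}

\section{Algebraic constructions}

\subsection{The standard polynomial}
Let $F$ be free on $x_1,\dots,x_n$. The elements $t_j=x_jx_{j+1}\cdots x_n$
form another basis, which identifies $F$ with $G^{*n}$ for the infinite
cyclic group $G=\langle t\rangle$. The ideal $\br_i$ of Section 2 is now
generated by the single element $e_i=e_i(t)$, and
\[
e_0=1-x_1\cdots x_n,\qquad e_i=(x_i-1)t_{i+1}\quad(1\leq i\leq n).
\]
So these are the ideals of the introduction, with $\br_{n+1}$ renamed
$\br_0$. Since $t_j-1=e_j+\dots+e_n$, Lemma \ref{fox} shows that
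$e_1,\dots,e_n$ is a basis of the right $A_n$-module $\Delta(F)$.

\begin{prop}\label{generator}
For every $n\geq1$ we have $Z_n=\Z\,\st_n+S_n$.
\end{prop}

\begin{proof}
The element $\st_n$ is multilinear and alternating in $e_1,\dots,e_n$.
Modulo $\br_i$ we have $e_i\equiv0$, which for $i=0$ means
$e_1+\dots+e_n\equiv0$. Hence $\st_n\in Z_n$. We prove
$Z_n\subseteq\Z\,\st_n+S_n$ by induction. For $n=1$ this says that $t-1$
generates $\Delta(G)/\Delta(G)^2$, which is clear.

Let $n\geq2$ and $a\in Z_n$, and write $a=\sum_{j=1}^n e_ja_j$ with
$a_j\in A_n$. By \eqref{faces} and the relation $e_0+\dots+e_{n-1}=0$ in
$A_{n-1}$,
\begin{align*}
0=\partial_ia&=\sum_{j<i}e_j\,\partial_ia_j+\sum_{j>i}e_{j-1}\,\partial_ia_j
\qquad(1\leq i\leq n),\\
0=\partial_0a&=\sum_{j=2}^n e_{j-1}(\partial_0a_j-\partial_0a_1).
\end{align*}
Comparing coefficients of the basis $e_1,\dots,e_{n-1}$ gives
\begin{equation}\label{coeff}
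a_j\in\br_i\quad(1\leq i\leq n,\ i\neq j),\qquad
\partial_0a_1=\dots=\partial_0a_n=:b.
\end{equation}
Since $n\geq2$, each of $\br_1,\dots,\br_n$ contains some $a_j$, and so
$b\in Z_{n-1}$ by \eqref{lift}. The map $a\mapsto b=\partial_0a_1$ is
additive and sends $\st_n$ to $\st_{n-1}$. By induction we may therefore
subtract a multiple of $\st_n$ from $a$ and assume that $b\in S_{n-1}$.

By \eqref{lift}, $b=\partial_0c$ for some $c\in(\br_1\dots\br_n)_S$. Then
\[
a=\sum_{j=1}^n e_j(a_j-c)-e_0c .
\]
The last term lies in $S_n$. By \eqref{coeff}, the element $a_j-c$ lies in
all the $\br_i$ with $0\leq i\leq n$ and $i\neq j$, hence in their symmetric
product by Lemma \ref{proper}. As $e_j\in\br_j$, it follows that $a\in S_n$.
\end{proof}

\begin{theorem}\label{first}
Suppose that $F$ is free on $x_1,\dots,x_n$, where $n\geq3$, and that
$R_1,\dots,R_{n+1}$ are the normal closures of $x_1,\dots,x_n$ and
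$x_1\cdots x_n$. Then
\begin{enumerate}
\item[(i)] $Q(\br_1,\dots,\br_{n+1})$ is infinite cyclic, generated by the
class of $\st_n$;
\item[(ii)] $D(F;(\br_1\dots\br_{n+1})_S)=R_1\cap\dots\cap R_{n+1}$.
\end{enumerate}
If $n\not\equiv0\pmod 8$, the subgroup in {\rm(ii)} differs from
$[R_1,\dots,R_{n+1}]_S$.
\end{theorem}

\begin{proof}
Define a ring homomorphism $\varphi\colon\Z[F]\to\Lambda$ by
$\varphi(t_j)=1+\xi_j+\dots+\xi_n$. Then $\varphi(e_j)=\xi_j$ for
$1\leq j\leq n$. As $S_n\subseteq\Delta(F)^{n+1}$ and $\Lambda^k=0$ for
$k>n$, we get
\[
\varphi(S_n)=0,\qquad\varphi(\st_n)=n!\,\xi_1\cdots\xi_n.
\]
So $\st_n$ has infinite order modulo $S_n$, and Proposition \ref{generator}
gives (i).

Let $w\in R_1\cap\dots\cap R_{n+1}$. Then $w-1\in Z_n$, so
$w-1\in m\,\st_n+S_n$ for some integer $m$, and
\[
\varphi(w)=1+m\,n!\,\xi_1\cdots\xi_n .
\]
Since $n\geq3$, Lemma \ref{grassmann} forces $m=0$, that is, $w-1\in S_n$.
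Conversely, $D(F;S_n)\subseteq D(F;\br_i)=R_i$ for each $i$. This proves
(ii).

The final sentence is the combination of two published results, exactly as
in \cite{MPW}. Wu's formula (\cite{Wu}; for this form see \cite{LW} and
\cite[\S3]{Mik}) states that
\[
(R_1\cap\dots\cap R_{n+1})/[R_1,\dots,R_{n+1}]_S\cong\pi_{n+1}(S^2),
\]
and Curtis \cite{Curtis} showed that $\pi_k(S^2)\neq0$ for all $k\geq2$ with
$k\not\equiv1\pmod8$.
\end{proof}

\begin{remark}
The proof of (i) works for all $n\geq1$, and shows that
$S_n=Z_n\cap\Delta(F)^{n+1}$. For $n=2$ we have
$\varphi([t_1,t_2])=1+2\xi_1\xi_2$, so $[t_1,t_2]-1$ generates $Z_2/S_2$ and
(ii) fails. The congruence condition in the theorem can be dropped, since
$\pi_k(S^2)$ is now known to be non-zero for all $k\geq2$ \cite{IMW}.
\end{remark}

\subsection{Carlsson's construction}
Let $G$ again be arbitrary. The rings $A_n$ form a simplicial ring $A$, with
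faces \eqref{faces} and degeneracies $s_ig_j=g_j$ for $j\leq i$,
$s_ig_j=g_{j+1}$ for $j>i$. It is the group ring of Carlsson's construction
on the circle \cite{Car}, but we shall not need to know its homotopy type.
The augmentation ideals $\Delta(G^{*n})$ form a simplicial ideal $\bar A$.

We regard a simplicial abelian group $B$ as a chain complex with
differential $\partial=\sum(-1)^i\partial_i$, and use two textbook facts
\cite[\S\S8.3, 8.5]{Weibel}.
\begin{itemize}
\item \emph{Normalization.} The inclusion into $B$ of the subcomplex
$\bigcap_{i\geq1}\ker\partial_i$, and the projection of $B$ onto its
quotient by the degenerate elements, are chain homotopy equivalences.
\item \emph{Eilenberg--Zilber.} The Alexander--Whitney map, given in degree
$n$ by
\[
b\otimes b'\mapsto\sum_{p=0}^n\partial_{p+1}\cdots\partial_nb\otimes
\partial_0^{\,p}b',
\]
is a chain homotopy equivalence from the degreewise tensor product of $B$
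and $B'$ to their tensor product as chain complexes.
\end{itemize}

In the following statement, our $n$ and $\br_i$ are the $n+1$ and
$\br^G_{n+1,i}$ of \cite{MPW}.

\begin{theorem}\label{second}
For every group $G$ and every $n\geq1$, the ideals $\br_0,\dots,\br_n$ of
$\Z[G^{*n}]$ satisfy
\[
Q(\br_0,\dots,\br_n)\cong\bigoplus_{k\geq1}H_n((BG)^{\wedge k};\Z)
\cong H_n(\Omega\Sigma BG;\Z).
\]
\end{theorem}

\begin{proof}
In $A_{n+1}$ we have
$\br_1\cap\dots\cap\br_{n+1}=(\br_1\dots\br_{n+1})_S$ by Lemma \ref{proper},
and $\partial_0$ maps this ideal onto $S_n$. Normalization therefore gives
$H_n(A)=Z_n/S_n=Q(\br_0,\dots,\br_n)$.

Take for $BG$ a CW complex with one vertex, and let $C$ be its reduced
cellular chain complex, which is concentrated in positive degrees. We claim
that there is a homotopy equivalence of chain complexes
\begin{equation}\label{recursion}
\bar A\simeq C\otimes A .
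\end{equation}
Granting this, we have $A\simeq\Z\oplus\bar A\simeq\Z\oplus(C\otimes A)$,
and by iteration
\[
A\simeq\Z\oplus C\oplus\dots\oplus C^{\otimes n}\oplus
(C^{\otimes(n+1)}\otimes A).
\]
The complex $C^{\otimes k}$ is the reduced cellular chain complex of
$(BG)^{\wedge k}$ and vanishes below degree $k$. Taking $H_n$ gives the
first isomorphism. The second does not concern group rings: it follows from
James's equivalence
$\Sigma\Omega\Sigma Y\simeq\bigvee_{k\geq1}\Sigma Y^{\wedge k}$, valid for
any connected CW complex $Y$ \cite{James}.

It remains to prove \eqref{recursion}. For a right $G$-module $N$ put
\[
X(N)_n=\bigoplus_{j=1}^nN\otimes_{G_j}A_n,
\]
and write $[u,a]_j$ for $u\otimes a$ in the $j$th summand. Make $X(N)$ a
simplicial abelian group as follows: a face or degeneracy $f$ sends
$[u,a]_j$ to $[u,fa]_{j'}$, where $j\mapsto j'$ is the change of index in
the formula for $fg_j$, and a symbol whose index is out of range is zero.
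The functor $X$ preserves direct sums. It is exact because $A_n$ is free
over each $\Z[G_j]$. By Lemma \ref{fox}, $X(\Delta(G))\cong\bar A$.

Let $\bar u$ be the class of $u$ in $N_G=N\otimes_G\Z$. Since $\partial_0$
sends $G_1$ to $1$, there is a map, natural in $N$,
\[
\theta\colon X(N)_n\to N_G\otimes A_{n-1},\qquad
\theta[u,a]_j=\begin{cases}\bar u\otimes\partial_0a,&j=1,\\
0,&j>1.\end{cases}
\]
\emph{If $N$ is free, then $\theta\partial=-\partial\theta$ and $\theta$
induces an isomorphism on homology.} It is enough to check this for
$N=\Z[G]$. Let $L$ be the reduced free abelian group on the simplicial
circle $\Delta[1]/\partial\Delta[1]$. A basis of $L_n$ consists of the
simplices $\sigma_j=(0,\dots,0,1,\dots,1)$ with $j$ zeros, $1\leq j\leq n$,
and $[1,a]_j\mapsto\sigma_j\otimes a$ identifies $X(\Z[G])$ with the
degreewise tensor product of $L$ and $A$. Modulo degenerate elements, $L$ is
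a single copy of $\Z$ in degree $1$, and the edge
$\partial_2\cdots\partial_n\sigma_j$ is non-degenerate exactly when $j=1$.
Thus $\theta$ is the Alexander--Whitney map followed by normalization of
$L$, and the assertion follows.

Now let $\dots\to P_2\to P_1\to\Z[G]$ be the cellular chain complex of the
universal cover of $BG$. Then $\dots\to P_2\to P_1$ is a free resolution of
$\Delta(G)$, and $(P_p)_G=C_p$ for $p\geq1$. Let $T$ be the total complex
which has $X(P_p)_n$, $p\geq1$, in degree $p+n-1$, with differential
$d_P+(-1)^{p-1}\partial$. The map $P_1\to\Delta(G)$ and $\theta$ give chain
maps
\[
\bar A\longleftarrow T\longrightarrow C\otimes A .
\]
Both come from maps of first-quadrant double complexes. The left one is a
homology isomorphism for each fixed $n$, because $X$ is exact. The right one
is a homology isomorphism for each fixed $p$, because $P_p$ is free. Hence
both are homology isomorphisms of total complexes. All three complexes are
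free over $\Z$ and bounded below, so both maps are homotopy equivalences.
This proves \eqref{recursion}.
\end{proof}

\begin{remark}
If $G$ is infinite cyclic, then $\Delta(G)$ is already free, and $\theta$ is
the map $a\mapsto\partial_0a_1$ used in Proposition \ref{generator}. In
general, \eqref{recursion} is the algebraic counterpart of the recursion,
coming from the path fibration, which underlies the Bott--Samelson theorem
on $H_*(\Omega\Sigma Y)$ \cite{BS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} L. Bartholdi and R. Mikhailov, \emph{Group and Lie algebra
filtrations and homotopy groups of spheres}, J. Topol. \textbf{16} (2023),
822--853; arXiv:1805.10894.

\bibitem{BS} R. Bott and H. Samelson, \emph{On the Pontryagin product in
spaces of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.

\bibitem{Car} G. Carlsson, \emph{A simplicial group construction for
balanced products}, Topology \textbf{23} (1984), 85--89.

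\bibitem{Curtis} E. B. Curtis, \emph{Some nonzero homotopy groups of
spheres}, Bull. Amer. Math. Soc. \textbf{75} (1969), 541--544.

\bibitem{Fox} R. H. Fox, \emph{Free differential calculus. I. Derivation in
the free group ring}, Ann. of Math. (2) \textbf{57} (1953), 547--560.

\bibitem{IMW} S. O. Ivanov, R. Mikhailov and J. Wu, \emph{On nontriviality
of certain homotopy groups of spheres}, Homology Homotopy Appl. \textbf{18}
(2016), 337--344; arXiv:1506.00952.

\bibitem{James} I. M. James, \emph{Reduced product spaces}, Ann. of Math.
(2) \textbf{62} (1955), 170--197.

\bibitem{KR} D. Krakowski and A. Regev, \emph{The polynomial identities of
the Grassmann algebra}, Trans. Amer. Math. Soc. \textbf{181} (1973),
429--438.

\bibitem{LW} J. Y. Li and J. Wu, \emph{On symmetric commutator subgroups,
braids, links and homotopy groups}, Trans. Amer. Math. Soc. \textbf{363}
(2011), 3829--3852; arXiv:1002.0429.

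\bibitem{Mik} R. Mikhailov, \emph{Homotopy patterns in group theory},
arXiv:2111.00737.

\bibitem{MPW} R. Mikhailov, I. B. S. Passi and J. Wu, \emph{Symmetric ideals
in group rings and simplicial homotopy}, J. Pure Appl. Algebra \textbf{215}
(2011), 1085--1092; arXiv:1002.0128.

\bibitem{Milnor} J. Milnor, \emph{On the construction $FK$}, in: J. F.
Adams, Algebraic Topology: A Student's Guide, Cambridge Univ. Press, 1972.

\bibitem{Serre} J.-P. Serre, \emph{Homologie singuli\`ere des espaces
fibr\'es. Applications}, Ann. of Math. (2) \textbf{54} (1951), 425--505.

\bibitem{Weibel} C. A. Weibel, \emph{An Introduction to Homological
Algebra}, Cambridge Univ. Press, 1994.

\bibitem{Wu} J. Wu, \emph{Combinatorial descriptions of homotopy groups of
certain spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001),
489--513.

\end{thebibliography}
\end{document}
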